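\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{\bf Strategy-proof and Approximately Efficient Job Matching:\\
The Cost of Participation Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a job-matching market with known firm utilities and privately informed
workers, Bikhchandani and Mishra (2026) prove that the VCG mechanism is
individually rational exactly when firm utilities satisfy weak substitutes.
We show that this is the case $\rho=1$ of a theorem that holds for every
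$\rho\in(0,1]$. A smoothed VCG mechanism is individually rational if and only
if firm utilities satisfy a condition we call $\rho$-substitutes. It then
obtains a fraction $\rho$ of the efficient surplus at every type profile, and
no mechanism guarantees more on this class. In particular, the best guarantee
for subadditive utilities is exactly one half. Strong individual rationality
costs more: with one firm and $n$ workers, the best deterministic guarantee is
$(1+o(1))/\ln n$ for each fixed $\rho$. With any number of subadditive firms,
lotteries secure a fraction $\Omega(1/\log^3 n)$ when the constraints of
workers are imposed in expectation.
\end{abstract}

\section{Introduction}

In the market of \cite{KC82}, firms hire sets of workers at individual
salaries. \cite{BM26}, henceforth BM, study this market when the utilities of
firms are public and the disutilities of workers are private. Efficiency and
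strategy-proofness leave only the VCG mechanism, and BM determine when firms
are willing to take part in it. It is individually rational (IR) if and only
if each firm's utility satisfies weak substitutes (their Theorem~1). It is
strongly individually rational (SIR), so that no firm wishes to dismiss any of
its workers, if and only if each firm's utility is submodular (their
Theorem~2).

These theorems do not say what can be achieved when the conditions fail. The
first condition can fail even if no team is worth more than the sum of its
parts.

\begin{example}\label{ex:one}
{\rm A firm values one, two, and three workers at $3$, $3$, and $6$. This
utility is subadditive. If all three workers have zero disutility, VCG pays
each of them $3$, and the firm loses $3$. Suppose that VCG is run instead as
if the values were $3$, $4$, and $6$. Each worker now receives $2$, and the
firm breaks even. Theorem~\ref{th:ir} below implies that, at every type
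profile, this mechanism avoids a loss for the firm and obtains at least half
of the efficient surplus.}\hfill$\square$
\end{example}

We ask how much surplus must be given up to satisfy each participation
constraint. Surplus is the utility of firms net of the disutility of workers,
and guarantees must hold at every type profile, however small the surplus is.

For IR, we define a condition called $\rho$-substitutes for each
$\rho\in(0,1]$. It requires the weak substitutes inequality only on average
over random subsets of a team. It is weak substitutes at $\rho=1$, it weakens
as $\rho$ falls, and every subadditive utility satisfies it at $\rho=1/2$. The
condition is necessary and sufficient for a smoothed VCG mechanism to be IR,
and this deterministic mechanism then obtains a fraction $\rho$ of the
efficient surplus, with any number of firms (Theorem~\ref{th:ir}). The
fraction is optimal for every $\rho$, even among random, Bayesian incentive
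compatible mechanisms that know the prior (Theorem~\ref{th:tight}).

For SIR, the answer depends on the number of workers $n$. With one firm, the
best deterministic guarantee under $\rho$-substitutes is $(1+o(1))/\ln n$ for
each fixed $\rho$ (Theorem~\ref{th:sir}). Thus, under weak substitutes, IR
costs nothing while SIR costs a factor of $\ln n$. With several subadditive
firms we prove a weaker result, a guarantee of order $1/\log^3 n$ by means of
lotteries (Theorem~\ref{th:many}).

Apart from BM, two papers are closest to this one. \cite{DO17}, building on
\cite{BD14}, cover the cost of public goods by running VCG on the potential of
\cite{HM89}. Our smoothed utility is a discounted form of that potential.
Their guarantees concern social cost or additive loss, and do not give a
fraction of net surplus. \cite{A26} show that a subadditive function can be
smoothed, within a factor of two, into one that satisfies weak substitutes,
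which they call self-bounding. That idea is theirs, and
Lemma~\ref{lm:smooth}(iii) is a version of their smoothing lemma. They use it
to approximate gross value under an exogenous budget. Approximating utility
within a factor of two does not by itself preserve any fraction of utility
minus disutility. Our guarantee comes from an identity that bounds the lost
surplus by the profits of firms.

\cite{D24} impose firm IR in procurement with a submodular buyer, where the
obstacle to efficiency is computational. The fraction one half also appears in
recent work on gains from trade \citep{L26,B26}. That work allows private
information on both sides, and its guarantees hold in expectation under
independent priors. Other borrowed techniques are credited where they are
used.

Section~\ref{se:model} sets out the model and Section~\ref{se:impl} the
smoothed mechanism. The four theorems are in Section~\ref{se:pc}.
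Section~\ref{se:disc} identifies the markets in which some positive guarantee
is possible and describes what remains open.

\section{The model}\label{se:model}

There is a set $F$ of $m$ firms and a set $W$ of $n$ workers. Firm $f$ has a
known, weakly increasing utility $u_f:2^W\to\R_+$ with $u_f(\emptyset)=0$.
Worker $w$ privately knows her disutilities $c_w=(c_w(f))_{f\in F}$, and
$c_w(\emptyset)=0$. Types lie in a domain ${\cal D}$ with
$[0,\bar u]^m\subseteq{\cal D}\subseteq\R_+^m$, where $\bar u=\max_f u_f(W)$.
Our mechanisms are defined on all of $\R_+^m$, and our negative results use
only types in $[0,\bar u]^m$.

For a vector $x$ indexed by workers, let $x(S)=\sum_{w\in S}x_w$. Let
$H_j=1+1/2+\dots+1/j$, with $H_0=0$. All set functions vanish on the empty
set. A function $u$ is {\bf subadditive} if $u(S\cup T)\le u(S)+u(T)$ for all
disjoint $S,T$.

A {\bf matching} $\mu$ gives the firms disjoint sets of workers $\mu(f)$. The
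employer of $w$ is $\mu(w)$, with $\mu(w)=\emptyset$ if she is unmatched.
Define
\[
v_f(S)=u_f(S)-\sum_{w\in S}c_w(f),\qquad
v(\mu)=\sum_f v_f(\mu(f)),\qquad V=\max_\mu v(\mu).
\]
Thus $v(\mu)$ is the {\bf surplus} of $\mu$ and $V$ is the efficient surplus.
Their dependence on the type profile is suppressed.

A {\bf mechanism} maps each type profile to a matching $\mu$ and salaries
$p_w\ge0$, paid by the employer. Unmatched workers receive nothing. Worker
$w$'s payoff is $p_w-c_w(\mu(w))$, and firm $f$'s payoff is
$\pi_f=u_f(\mu(f))-p(\mu(f))$. Mechanisms are deterministic unless we say
otherwise.

Call a set $K$ of workers with salaries $q\in\R_+^K$ {\bf admissible} for $f$
if
\begin{equation}\label{eq:adm}
q(K\setminus T)\le u_f(K)-u_f(T)\qquad\forall\,T\subseteq K.
\end{equation}
Lowering salaries preserves these inequalities. A mechanism is
\begin{itemize}
\item {\bf strategy-proof} if truthful reporting is a dominant strategy for
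each worker;
\item {\bf IR} if all workers and firms have non-negative payoffs at every
profile;
\item {\bf SIR} if it is IR and each firm's workers and salaries are always
admissible;
\item {\bf $\alpha$-efficient} if $v(\mu)\ge\alpha V$ at every profile.
\end{itemize}

\section{Approximately Efficient and Strategy-proof Implementation}
\label{se:impl}

For a set function $h$, write
\[
\partial_w h(S)=h(S)-h(S\setminus w),\qquad
Lh(S)=\sum_{w\in S}\partial_w h(S).
\]
In this notation, $h$ satisfies {\bf weak substitutes} if $h\ge Lh$.

\subsection{VCG with surrogate utilities}

Fix set functions $(h_f)_{f\in F}$. The mechanism VCG$(h)$ selects a matching
$\mu$ that maximizes
\begin{equation}\label{eq:obj}
\sum_f h_f(\mu(f))-\sum_w c_w(\mu(w)).
\end{equation}
Ties are broken by a fixed order in which matchings that employ fewer workers
come first. Let $\Phi(W)$ be the maximum, and let $\Phi(W\setminus w)$ be the
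maximum when $w$ must be unmatched. The salary of $w$ is
\[
p_w=c_w(\mu(w))+\Phi(W)-\Phi(W\setminus w).
\]
The following facts are standard. All lemmas are proved in the Appendix.

\begin{lemma}\label{lm:vcg}
VCG$(h)$ is strategy-proof. If $w\in\mu(f)$, then
$c_w(f)\le p_w\le\partial_w h_f(\mu(f))$.
\end{lemma}

We also use the {\bf single-hire auction}, which is VCG for the true utilities
restricted to matchings that employ at most one worker. Let
$\sigma_w=\max\{0,\max_f v_f(\{w\})\}$ and $\sigma=\max_w\sigma_w$. If
$\sigma>0$, the auction matches a pair $(f,w)$ with $v_f(\{w\})=\sigma$ at the
salary $u_f(\{w\})-\max_{w'\ne w}\sigma_{w'}$, where an empty maximum is zero.
This second-price auction is strategy-proof and SIR, and its surplus is
$\sigma$.

\subsection{The smoothed VCG mechanism}

For $\rho\in(0,1]$, let $u^\rho$ be the solution $h$ of
\begin{equation}\label{eq:smooth}
\rho h+(1-\rho)Lh=u.
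\end{equation}
There is exactly one solution, because (\ref{eq:smooth}) is the recursion
\begin{equation}\label{eq:rec}
\big[\rho+(1-\rho)|S|\big]\,h(S)=u(S)+(1-\rho)\sum_{w\in S}h(S\setminus w).
\end{equation}
We have $u^1=u$, while $\rho=0$ would give the Hart--Mas-Colell potential. If
$u$ is additive, then $u^\rho=u$ for every $\rho$. The {\bf $\rho$-VCG
mechanism} is VCG$(h)$ with $h_f=u_f^\rho$ for each $f$. The mechanism in
Example~\ref{ex:one} has $\rho=1/2$.

We say that $u$ satisfies {\bf $\rho$-substitutes} if $u^\rho$ satisfies weak
substitutes. For $h=u^\rho$, equation (\ref{eq:smooth}) gives
\begin{equation}\label{eq:key}
u-Lh=\rho\,(h-Lh),\qquad h-u=(1-\rho)(h-Lh).
\end{equation}
Hence $\rho$-substitutes is equivalent to $Lu^\rho\le u$. It implies
$u^\rho\ge u$, and for $\rho<1$ it is equivalent to this inequality too.

Let $S[t]$ be the random subset of $S$ that contains each member independently
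with probability $t$.

\begin{lemma}\label{lm:smooth}
Let $u$ be weakly increasing.
\begin{enumerate}
\item[(i)] If $\rho<1$ and $k=\rho/(1-\rho)$, then
\[
u^\rho(S)=(k+1)\int_0^1t^{k-1}\,\E\,u(S[t])\,dt.
\]
For every $\rho\in(0,1]$ and $w\in S$, we have
$0\le\partial_w u^\rho(S)\le u(W)$.
\item[(ii)] If $u$ satisfies $\rho$-substitutes, then it satisfies
$\rho'$-substitutes for all $\rho'\in(0,\rho)$.
\item[(iii)] If $u$ is subadditive, then it satisfies $\frac12$-substitutes.
\end{enumerate}
\end{lemma}

\section{Participation Constraints for Firms}\label{se:pc}

\subsection{Individual rationality}

At $\rho=1$, the next result is Theorem~1 of BM.

\begin{theorem}\label{th:ir}
Let $\rho\in(0,1]$. The $\rho$-VCG mechanism is IR if and only if every $u_f$
satisfies $\rho$-substitutes. In that case it is $\rho$-efficient, and at
every profile
\begin{equation}\label{eq:loss}
V-v(\mu)\le\frac{1-\rho}{\rho}\sum_f\pi_f.
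\end{equation}
In particular, if all firm utilities are subadditive, the $\frac12$-VCG
mechanism is strategy-proof, IR, and $\frac12$-efficient.
\end{theorem}

\begin{proof}
Write $h_f=u_f^\rho$ and $e_f=h_f-Lh_f$.

\medskip\noindent
{\sc Sufficiency.} Suppose that $e_f\ge0$ for all $f$. By Lemma~\ref{lm:vcg},
workers have non-negative payoffs. The same lemma and (\ref{eq:key}) give
\begin{equation}\label{eq:profit}
\pi_f\ge u_f(\mu(f))-Lh_f(\mu(f))=\rho\,e_f(\mu(f))\ge0.
\end{equation}

\noindent
{\sc Surplus.} Since $h_f\ge u_f$, we have $V\le\Phi(W)$. By (\ref{eq:key})
and (\ref{eq:profit}),
\[
\Phi(W)=v(\mu)+(1-\rho)\sum_f e_f(\mu(f))
\le v(\mu)+\frac{1-\rho}{\rho}\sum_f\pi_f.
\]
This proves (\ref{eq:loss}). As workers have non-negative payoffs,
$\sum_f\pi_f\le v(\mu)$. Therefore $V\le v(\mu)/\rho$.

\medskip\noindent
{\sc Necessity.} Suppose that $Lh_f(S)>u_f(S)$ for some $f$ and $S$. Set
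$c_w(f)=0$ for $w\in S$, and set all other disutilities to $\bar u$. By
Lemma~\ref{lm:smooth}(i), removing a worker employed at disutility $\bar u$
never lowers (\ref{eq:obj}). The selected matching therefore gives some
$T\subseteq S$ to $f$ and employs nobody else. Since $h_f$ is weakly
increasing, $\Phi(W)=h_f(S)$ and $\Phi(W\setminus w)=h_f(S\setminus w)$ for
$w\in S$. Thus $p_w=\partial_wh_f(S)$ for every $w\in S$, both sides being
zero if $w\notin T$. The firm pays $Lh_f(S)>u_f(S)\ge u_f(T)$, which violates
IR.

\medskip
The last sentence of the theorem follows from Lemma~\ref{lm:smooth}(iii).
\end{proof}

The guarantee cannot be raised, even if all the constraints are relaxed. Given
a prior over types, call a possibly random mechanism {\bf Bayesian feasible}
if truthful reporting is a Bayesian equilibrium, each type of each worker has
a non-negative expected payoff, and each firm has a non-negative ex ante
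payoff. Every strategy-proof and IR mechanism is Bayesian feasible. The proof
below is a free-riding argument in the spirit of \cite{MP90}.

\begin{theorem}\label{th:tight}
Let $0<\rho<\alpha\le1$. There is a one-firm market satisfying
$\rho$-substitutes, with i.i.d.\ worker types, in which every Bayesian
feasible mechanism has expected surplus less than $\alpha\,\E V$. If
$\rho=1/2$, the firm's utility can be taken to be subadditive.
\end{theorem}

\begin{proof}
Choose $b$ with $1/\alpha<1+b<1/\rho$. Let $u(W)=1+b$, and let $u(S)=1$ for
every other non-empty $S$. If $\rho=1/2$, then $b<1$ and $u$ is subadditive.

For non-empty $S$ we have $\E\,u(S[t])\ge1-(1-t)^{|S|}\ge t$.
Lemma~\ref{lm:smooth}(i) then gives $u^\rho(S)\ge1$, and by monotone
convergence
\[
\liminf_{n\to\infty}u^\rho(W)\ge\frac{k+1}{k}=\frac1\rho>1+b.
\]
Hence, for large $n$, $u^\rho\ge u$ and $u$ satisfies $\rho$-substitutes.

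Let each disutility be $d=n^{-1/2}$ with probability $\varepsilon=n^{-3/4}$,
and zero otherwise. Let $x_w$ be the probability that $w$ is hired when she
reports $d$. Her expected salary after this report is at least $dx_w$, by the
participation constraint of type $d$. Type zero cares only about salary and
can report $d$, so her expected salary is also at least $dx_w$. The firm's
constraint now gives $d\sum_wx_w\le1+b$.

If everyone is hired, then either all disutilities are zero or some worker of
type $d$ is hired. The probability that everyone is hired is therefore at most
\[
(1-\varepsilon)^n+\varepsilon\sum_wx_w
\le(1-\varepsilon)^n+(1+b)n^{-1/4}\longrightarrow0.
\]
So the expected surplus is at most $1+o(1)$, uniformly over mechanisms. On the
other hand, $\E V\ge1+b-n\varepsilon d=1+b-n^{-1/4}$. Since $\alpha(1+b)>1$,
the claim holds for large $n$.
\end{proof}

\subsection{Strong individual rationality}

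A firm that makes a profit may still gain by dismissing workers. We first
determine the cost of preventing this when there is one firm. We drop the
index $f$, so that $c_w$ is a number.

\begin{theorem}\label{th:sir}
Suppose that there is one firm.
\begin{enumerate}
\item[(i)] If $u$ satisfies $\rho$-substitutes, there is a strategy-proof and
SIR mechanism that is $1/(H_n+1+1/\rho)$-efficient.
\item[(ii)] Let $u(S)=\max\{2,|S|\}$ for non-empty $S$. This function is
subadditive and satisfies weak substitutes. If a strategy-proof and SIR
mechanism for it is $\alpha$-efficient, then $\alpha\le(1+o(1))/\ln n$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lm:smooth}, the best guarantee is thus $(1+o(1))/\ln n$ under
weak substitutes, under subadditivity, and under $\rho$-substitutes for any
fixed $\rho$. For $n=3$, the function in (ii) is Example~2 of BM.

The mechanism draws up a shortlist and lets the firm choose from it. If the
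rejected workers would have gained too much from employment, it cuts all
offers and starts again. Following VCG by a cost-sharing stage is an idea from
\cite{DMRS18}, and part (ii) adapts their equal-revenue lower bound. The
harmonic term below is the potential of an excludable public good, as in
\cite{BD14} and \cite{DO17}.

\medskip
\begin{proof}
(i) Let $h=u^\rho$, $e=h-Lh\ge0$, and $\theta=1+1/H_n$. Begin with $S_0=W$ and
$R_1=0$. Round $i\ge1$ has three steps.
\begin{enumerate}
\item Choose $S_i\subseteq S_{i-1}$ to maximize $h(S)-R_iH_{|S|}-c(S)$,
breaking ties by a fixed order. Call the maximum $\Phi_i$. For $w\in S_i$,
define an offer and a slack by
\[
a^i_w=\partial_wh(S_i)-R_i/|S_i|,\qquad z^i_w=a^i_w-c_w.
\]
\item Let $\Pi_i=\max_{T\subseteq S_i}[u(T)-a^i(T)]$. Let $K_i$ be a maximizer
of largest size, breaking remaining ties by a fixed order.
\item Stop and hire $K_i$ if
\begin{equation}\label{eq:test}
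R_i+z^i(S_i\setminus K_i)\le\theta\,\Pi_iH_{|S_i|}.
\end{equation}
Otherwise set $R_{i+1}=\theta\,\Pi_i$ and go to the next round.
\end{enumerate}
Each hired worker is paid the supremum of the reports at which she would be
hired, given the reports of the others.

\medskip\noindent
{\sc Termination.} Comparing $S_i$ with $S_i\setminus w$ in step~1 shows that
$z^i_w\ge0$. If $i=1$ or $S_i\ne\emptyset$, then $a^i(S_i)=Lh(S_i)-R_i$. With
(\ref{eq:key}), this gives
\begin{equation}\label{eq:round}
h(S_i)-c(S_i)=e(S_i)+R_i+z^i(S_i),\qquad \Pi_i\ge R_i+\rho\,e(S_i).
\end{equation}
If (\ref{eq:test}) fails, the first relation implies
$h(S_i)-c(S_i)>R_{i+1}H_{|S_i|}$. Then $\Phi_{i+1}>0$, so
$S_{i+1}\ne\emptyset$ and $R_{i+1}<h(W)$. By induction, (\ref{eq:round}) holds
in every round, and $R_{i+1}\ge\theta R_i$.

If $\Pi_1=0$, then $S_1$ is itself a maximizer in step~2. In that case
$K_1=S_1$ and the procedure stops at once. If $\Pi_1>0$, then
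$R_2,R_3,\dots$ are positive, grow geometrically, and stay below $h(W)$. So
the procedure always stops. Let $j$ be the last round.

\medskip\noindent
{\sc Incentives and participation.} Suppose that a hired worker $w$ lowers her
report. We claim that the sets, offers, and stopping decisions do not change.
Assume this holds before round $i\le j$. Since $w\in S_i$, and the lower report
raises the objective equally for all sets that contain $w$, step~1 again
selects $S_i$. The objects $a^i$, $K_i$, and $\Pi_i$ depend only on $S_i$ and
$R_i$. If $i<j$, the left side of (\ref{eq:test}) weakly increases, so the
test still fails. If $i=j$, then $w\in K_j$ and her report does not enter
(\ref{eq:test}). This proves the claim.

The reports at which $w$ is hired therefore form an interval starting at zero,
and paying her its supremum is strategy-proof. By the claim, all these reports
lead to the same final offer $a^j_w$. None of them exceeds this offer, because
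slacks are non-negative. Hence $c_w\le p_w\le a^j_w$. By step~2, $K_j$ is
admissible at the salaries $a^j$, and so it is admissible at $p$. Taking
$T=\emptyset$ in (\ref{eq:adm}) gives IR for the firm. The mechanism is SIR.

\medskip\noindent
{\sc Surplus.} We have $\Phi_1\ge V$ because $h\ge u$. Since $S_i$ is
available in round $i+1$, we also have
$\Phi_{i+1}\ge\Phi_i-(R_{i+1}-R_i)H_n$. Thus $V\le\Phi_j+R_jH_n$. Omit the
index $j$ and let $s=|S|$. By (\ref{eq:round}) and (\ref{eq:test}),
\begin{align*}
V&\le e(S)+R+z(S)+R\,(H_n-H_s)\\
&\le e(S)+z(K)+\theta\,\Pi H_s+R\,(H_n-H_s)\\
&\le \Pi/\rho+z(K)+\theta\,\Pi H_n.
\end{align*}
The last line uses $\rho\,e(S)\le\Pi$ and $R\le\Pi$. Now $\theta H_n=H_n+1$,
and the mechanism's surplus is $u(K)-c(K)=\Pi+z(K)$. Part (i) follows.

\medskip\noindent
(ii) Subadditivity is immediate. Also $Lu(S)=0$ if $|S|=2$ and $Lu(S)=u(S)$
otherwise, so weak substitutes holds. Suppose that an SIR mechanism hires a
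set $K$ with $|K|\ge2$. Applying (\ref{eq:adm}) to a singleton $T$ gives
$p(K\setminus T)\le|K|-2$. Consequently
\begin{equation}\label{eq:rev}
\sum_{w\in K}\max\{1-p_w,0\}\ge1.
\end{equation}

Fix $\varepsilon\in(0,1)$. Draw $J_w$ independently and uniformly from
$\{1,\dots,n\}$, and set
\[
y_w=\min\{\varepsilon,(1-\varepsilon)/J_w\},\qquad c_w=1-y_w.
\]
Given the other reports, strategy-proofness requires that $w$ receive the same
salary, say $1-\tau$, whenever she is hired. By IR, she is hired only if
$y_w\ge\tau$. For $\tau>0$, this event has probability at most
$(1-\varepsilon)/(n\tau)$. Each worker therefore contributes at most
$(1-\varepsilon)/n$ to the expected left side of (\ref{eq:rev}). By Markov's
inequality, at most one worker is hired with probability at least
$\varepsilon$.

The sum $Y=y(W)$ has mean at least
$(1-\varepsilon)(H_n-H_{\lceil1/\varepsilon\rceil})$ and variance at most
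$\sum_{i\ge1}i^{-2}<2$. By Chebyshev's inequality,
$Y\le\E Y-\sqrt{2/\varepsilon}$ with probability less than $\varepsilon$. So
there is a profile at which at most one worker is hired and
$Y\ge(1-\varepsilon)H_n-C_\varepsilon$, where $C_\varepsilon$ depends only on
$\varepsilon$. At this profile the mechanism's surplus is at most
$1+\varepsilon$, whereas hiring everyone yields $Y$. For large $n$,
\[
\alpha\le\frac{1+\varepsilon}{(1-\varepsilon)H_n-C_\varepsilon}.
\]
As $\varepsilon$ is arbitrary, (ii) follows.
\end{proof}

If $u$ is submodular and $\rho=1$, then $K_1=S_1$ and the procedure stops in
the first round with an efficient set. It then coincides with VCG, in
agreement with Theorem~2 of BM.

With several firms, a worker who expects to be rejected from one shortlist may
try to get on another, and the incentive argument above no longer applies. One
can run the mechanism for a single firm drawn uniformly at random, but this
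loses a further factor of $m$. The next theorem removes the dependence on $m$.
It assumes that workers are risk neutral and commit to a lottery before it is
drawn, so a realized salary may be below the worker's disutility. Firms need
no commitment.

\begin{theorem}\label{th:many}
Let every $u_f$ be subadditive, and let $\ell=\lceil\log_2(4n^3)\rceil$. There
is a random mechanism such that
\begin{enumerate}
\item[(i)] whatever the others report, truthful reporting maximizes a worker's
expected payoff, and this payoff is non-negative;
\item[(ii)] in every realization, each firm's workers and salaries are
admissible;
\item[(iii)] at every profile, the expected surplus is at least
$V/(16\,\ell H_n^2)$.
\end{enumerate}
\end{theorem}

The proof follows the method of \cite{LS11}: a VCG outcome is scaled down and
written as a lottery over feasible outcomes. Here the salaries must be
decomposed along with the assignment. Let $\beta=1/(4\ell H_n)$.

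\begin{lemma}\label{lm:lottery}
Let $S\subseteq W$, $p\in\R_+^S$, and $\delta\ge0$ satisfy
\[
\delta|B|\le u_f(B)-p(B)\le n\delta|B|\qquad\forall\,B\subseteq S.
\]
There is a lottery over admissible pairs $(K,q)$ with $K\subseteq S$ in which
each $w\in S$ is hired with probability $\beta$ and has expected salary
$\beta p_w$.
\end{lemma}

To obtain salaries that meet this hypothesis, we use the surrogate
\[
\tilde u_f(S)=\max\big\{a(S):\ a\in\R^S,\ a(B)\le u_f(B)\ \
\forall B\subseteq S\big\}\le u_f(S).
\]
It is known to approximate a subadditive utility within a logarithmic factor
\citep{BR11}. We need the corresponding statement net of disutilities.

\begin{lemma}\label{lm:xos}
If every $u_f$ is subadditive, the maximum of (\ref{eq:obj}) with
$h_f=\tilde u_f$ is at least $V/H_n$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{th:many}:}
For $\delta\ge0$, let $M^\delta$ be VCG$(h)$ with
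$h_f(S)=\tilde u_f(S)-\delta|S|$. Suppose that $M^\delta$ gives $S$ to $f$, and
let $a$ attain $\tilde u_f(S)$. Restricting $a$ to $S\setminus w$ shows that
$\partial_w\tilde u_f(S)\le a_w$. By Lemma~\ref{lm:vcg}, $p_w\le a_w-\delta$,
and so
\begin{equation}\label{eq:core}
u_f(B)-p(B)\ge\delta|B|\qquad\forall\,B\subseteq S.
\end{equation}

Let $\delta_w=\max_{w'\ne w}\sigma_{w'}/n$. From now on, let $f_w$ and $p_w$
be the employer and salary of $w$ in $M^{\delta_w}$. Pick $w^*$ with
$\sigma_{w^*}=\sigma$. Every other worker has $\delta_w=\delta:=\sigma/n$.
Define $S_f=\{w\ne w^*:f_w=f\}$, and let $g_f(B)=u_f(B)-p(B)$ for
$B\subseteq S_f$. By (\ref{eq:core}), subadditivity, and $p_w\ge c_w(f)$,
\[
\delta|B|\le g_f(B)\le\sum_{w\in B}v_f(\{w\})\le n\delta|B|.
\]
Let $K_f$ maximize $g_f$ over subsets of $S_f$. The mechanism takes each of
the following four branches with probability $1/4$.
\begin{enumerate}
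\item[(a)] Run the single-hire auction.
\item[(b)] With probability $\beta$, match only $w^*$, to $f_{w^*}$ (if any)
at salary $p_{w^*}$. Otherwise match nobody.
\item[(c)] With probability $\beta$, give each firm $f$ the set $K_f$ at
salaries $p$. Otherwise match nobody.
\item[(d)] For each firm $f$, run the lottery of Lemma~\ref{lm:lottery} on
$S_f\setminus K_f$.
\end{enumerate}

\noindent
{\sc Workers.} Over branches (b)--(d), worker $w$ receives the assignment
$f_w$ with total probability $\beta/4$ and is otherwise unmatched. Her
expected salary from these branches is $\beta p_w/4$. Her expected payoff is
therefore $1/4$ of her payoff in the single-hire auction plus $\beta/4$ of her
payoff in $M^{\delta_w}$. Since $\delta_w$ does not depend on her report, (i)
follows.

\medskip\noindent
{\sc Firms.} Branch (a) is SIR. Admissibility holds in (b) by (\ref{eq:core})
applied to $M^{\delta_{w^*}}$, in (c) by the choice of $K_f$, and in (d) by
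Lemma~\ref{lm:lottery}.

\medskip\noindent
{\sc Surplus.} Branch (a) yields $\sigma$, and branch (b) yields a
non-negative amount. Let $r_w=p_w-c_w(f_w)$, so that $v_f(B)=g_f(B)+r(B)$ for
$B\subseteq S_f$. As $g_f\ge0$, the expected surpluses at firm $f$ in (c) and
(d) add up to at least
\[
\beta\big[g_f(K_f)+r(K_f)\big]+\beta\,r(S_f\setminus K_f)\ge\beta\,v_f(S_f).
\]
By Lemma~\ref{lm:xos} and $\tilde u_f\le u_f$, the matching selected by
$M^\delta$ has surplus at least $V/H_n-n\delta=V/H_n-\sigma$. By
subadditivity, removing $w^*$ from it loses at most $\sigma$. Hence
$\sum_fv_f(S_f)\ge V/H_n-2\sigma$. Since $\beta\le1/2$, the expected surplus
is at least
\[
\frac\sigma4+\frac\beta4\Big(\frac V{H_n}-2\sigma\Big)
\ge\frac{\beta V}{4H_n}=\frac{V}{16\,\ell H_n^2}.
\]
\hfill$\blacksquare$

\section{Discussion}\label{se:disc}

\subsection{When is any guarantee possible?}

BM identify the markets in which all the surplus can be obtained. The markets
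in which some fraction of it can be guaranteed also have an exact description.

\begin{proposition}\label{pr:pos}
A market has a strategy-proof and IR mechanism that is $\alpha$-efficient for
some $\alpha>0$ if and only if $u_f(S)\le\sum_{w\in S}u_f(\{w\})$ for all $f$
and $S$. The same holds with SIR in place of IR.
\end{proposition}

The proof, in the Appendix, extends a cost-sharing argument of \cite{FKSS03}.
The proposition shows that subadditivity cannot be replaced by approximate
subadditivity in Theorem~\ref{th:ir}. If a firm values each of two workers at
$1$ and the pair at $2+\varepsilon$, no positive fraction can be guaranteed,
however small $\varepsilon>0$ is.

\subsection{What remains open}

The bounds in Theorems~\ref{th:ir}--\ref{th:sir} are sharp over classes of
utilities. A particular market may allow more. For $\rho<1$, we have shown
that $\rho$-substitutes is necessary for the $\rho$-VCG mechanism to be IR. We
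do not claim that it is necessary for some other mechanism to be IR and
$\rho$-efficient.

For SIR with several firms, we have not determined the best guarantee. The
bound in Theorem~\ref{th:sir}(ii) concerns deterministic mechanisms, and we do
not know whether they can attain order $1/\log n$ when $m\ge2$. Nor do we
claim that the power of the logarithm in Theorem~\ref{th:many} is optimal.

\appendix
\section{Omitted proofs}

\noindent{\bf Proof of Lemma~\ref{lm:vcg}:}
Whatever $w$ reports, her payoff is the value of (\ref{eq:obj}) at the
selected matching, computed with her true type and the others' reports, minus
$\Phi(W\setminus w)$. Truthful reporting maximizes the first term, and her
report does not affect the second. The lower bound on $p_w$ follows from
$\Phi(W)\ge\Phi(W\setminus w)$. Removing $w$ from $\mu$ shows that
$\Phi(W\setminus w)\ge\Phi(W)-\partial_wh_f(\mu(f))+c_w(f)$, which is the
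upper bound.\hfill$\blacksquare$

\bigskip\noindent{\bf Proof of Lemma~\ref{lm:smooth}:}
(i) The case $\rho=1$ is clear, so let $\rho<1$. Put $U_t(S)=\E\,u(S[t])$. For
$w\in S$, let $D_w=\E[u(T\cup w)-u(T)]$, where $T=(S\setminus w)[t]$. Then
$\partial_wU_t(S)=tD_w$ and $\frac{d}{dt}U_t(S)=\sum_{w\in S}D_w$. Hence
$LU_t=t\frac{d}{dt}U_t$. For $h=(k+1)\int_0^1t^{k-1}U_t\,dt$, integration by
parts gives
\[
Lh=(k+1)\int_0^1t^k\,\frac{dU_t}{dt}\,dt=(k+1)u-kh.
\]
This is (\ref{eq:smooth}), so $h=u^\rho$. The bounds on $\partial_wh$ follow
from $0\le D_w\le u(W)$ and $(k+1)\int_0^1t^k\,dt=1$.

\medskip\noindent
(ii) For $k>0$, let $G_k=(kI+L)^{-1}$, a linear operator on set functions. It
commutes with $L$, and by (\ref{eq:rec}) it preserves non-negativity. For
$\rho<1$ and $k=\rho/(1-\rho)$ we have $u^\rho=(k+1)G_ku$. So
$\rho$-substitutes says that $G_k(u-Lu)\ge0$. This holds for every $k$ if
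$u\ge Lu$, which settles the case $\rho=1$. For $\rho<1$ and $0<k'<k$, apply
the identity $G_{k'}=G_k+(k-k')G_{k'}G_k$ to $u-Lu$.

\medskip\noindent
(iii) Here $k=1$. Since $S\setminus S[t]$ is distributed as $S[1-t]$,
\[
u^{1/2}(S)=\int_0^1\E\big[u(S[t])+u(S\setminus S[t])\big]\,dt\ge u(S).
\]
By (\ref{eq:key}), this is $\frac12$-substitutes.\hfill$\blacksquare$

\bigskip\noindent{\bf Proof of Lemma~\ref{lm:lottery}:}
Let $g(B)=u_f(B)-p(B)$. If $\delta=0$, then $g=0$ and $(S,p)$ is admissible,
so we choose it with probability $\beta$ and otherwise hire nobody. If
$\delta>0$, rescale money so that $\delta=1$. Then $0\le g\le n^2$, and
$g(\{w\})\ge1$ for each $w\in S$.

Let $P$ be the convex hull of the vectors $({\bf 1}_K,q)$, where
$K\subseteq S$, the pair $(K,q)$ is admissible, and $q$ is zero outside $K$.
This is a polytope. It suffices to show that $(\beta{\bf 1}_S,\beta p)$ lies
in the closed convex set $P-(\{0\}\times\R_+^S)$, because each worker's
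salaries can then be scaled down to have the required mean.

Suppose that it does not. Strict separation gives $y'\in\R^S$ and
$\lambda\in\R_+^S$ such that
$y'(K)+\lambda\cdot q<\beta[y'(S)+\lambda\cdot p]$ for all admissible $(K,q)$.
With $y_w=y'_w+\lambda_wp_w$ and $s_w=q_w-p_w$, this reads
\begin{equation}\label{eq:sep}
\sum_{w\in K}(y_w+\lambda_ws_w)<\beta\,y(S).
\end{equation}
In fact, (\ref{eq:sep}) holds whenever
\begin{equation}\label{eq:mark}
s(K\setminus T)\le g(K)-g(T)\qquad\forall\,T\subseteq K,
\end{equation}
even if $q=p+s$ has negative entries. To see this, replace these entries by
zero. This weakly raises the left side of (\ref{eq:sep}). The new pair is
admissible: if $B\subseteq K$ and $B^+=\{w\in B:q_w>0\}$, then
$q(B^+)\le u_f(K)-u_f(K\setminus B^+)\le u_f(K)-u_f(K\setminus B)$.

Taking $K=\emptyset$ shows that $y(S)>0$. Let $A=\{w\in S:y_w>0\}$ and
$Y=y(A)\ge y(S)$. Let $A_0=\{w\in A:\lambda_w<Y/(4n^3)\}$. In each of three
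cases we find $(K,s)$ satisfying (\ref{eq:mark}) for which the left side of
(\ref{eq:sep}) is at least $\beta Y$, a contradiction.

\medskip\noindent
{\sc Case 1:} $\lambda_w\ge Y$ for some $w\in A$. Take $K=\{w\}$ and $s_w=1$.
The left side is at least $Y$.

\medskip\noindent
{\sc Case 2:} $y(A_0)\ge Y/2$. Take $K=A_0$ and $s_w=-n^2$ for all $w\in K$.
Condition (\ref{eq:mark}) holds because $0\le g\le n^2$. The left side is at
least $Y/2-Y/4\ge\beta Y$.

\medskip\noindent
{\sc Case 3:} neither of the above. Then $y(A\setminus A_0)>Y/2$, and the
multipliers $\lambda_w$ on $A\setminus A_0$ lie in $[Y/(4n^3),Y)$. This range
is covered by $\ell$ intervals of the form $[\Lambda,2\Lambda)$. So there are
$B\subseteq A$ and $\Lambda>0$ with $y(B)\ge Y/(2\ell)$ and
$\Lambda\le\lambda_w<2\Lambda$ on $B$. We use a uniform-price argument like
that of \cite{BBM08}. Let $z_w=y_w/\lambda_w$ and $\gamma=z(B)/H_n$. Let $K$
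maximize
\[
g(T)+z(T)-\gamma H_{|T|}
\]
over $T\subseteq B$. The value at $T=B$ is positive, so $K\ne\emptyset$. For
$T\subseteq K$, optimality gives
\[
g(K)-g(T)+z(K\setminus T)\ge\gamma\,(H_{|K|}-H_{|T|})
\ge\gamma\,|K\setminus T|/|K|.
\]
Thus $s_w=\gamma/|K|-z_w$ satisfies (\ref{eq:mark}). The left side of
(\ref{eq:sep}) is
\[
\frac{\gamma\,\lambda(K)}{|K|}\ge\gamma\Lambda\ge\frac{y(B)}{2H_n}\ge\beta Y.
\]
\hfill$\blacksquare$

\bigskip\noindent{\bf Proof of Lemma~\ref{lm:xos}:}
Let $\mu^*$ be efficient. Take a firm $f$ with $v_f(\mu^*(f))>0$, and put
$\gamma=v_f(\mu^*(f))/H_n$. We claim that some non-empty
$T\subseteq\mu^*(f)$ satisfies $v_f(B)\ge\gamma|B|/|T|$ for all
$B\subseteq T$. If not, start from $T=\mu^*(f)$ and repeatedly delete a
violating set $B$ until nothing remains. The ratios $|B|/|T|$ along the way
sum to at most $H_n$. Since $v_f$ is subadditive,
$v_f(\mu^*(f))<\gamma H_n$, a contradiction.

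For such a $T$, the vector $a_w=c_w(f)+\gamma/|T|$ is feasible in the
definition of $\tilde u_f(T)$. Hence
$\tilde u_f(T)-\sum_{w\in T}c_w(f)\ge\gamma$. Give each such firm its set $T$,
give the other firms nobody, and sum over firms.\hfill$\blacksquare$

\bigskip\noindent{\bf Proof of Proposition~\ref{pr:pos}:}
{\sc Sufficiency.} The condition implies $V\le\sum_w\sigma_w\le n\sigma$. So
the single-hire auction, which is SIR, is $1/n$-efficient.

\medskip\noindent
{\sc Necessity.} Suppose that the condition fails for $f$. Take a minimal set
$S$ with $\gamma:=u_f(S)-\sum_{w\in S}u_f(\{w\})>0$. Then $|S|\ge2$. Set
$c_w(f)=u_f(\{w\})$ for $w\in S$, and set all other disutilities to $\bar u$.
Employment at disutility $\bar u$ adds no surplus. By minimality, a matching
has positive surplus only if $f$ hires all of $S$. An $\alpha$-efficient
mechanism must therefore give all of $S$ to $f$.

The same is true if one worker $w\in S$ raises $c_w(f)$ by $\tau\in(0,\gamma)$,
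which keeps her type in $[0,\bar u]^m$. By IR, she is then paid at least
$u_f(\{w\})+\tau$. By strategy-proofness, she is paid at least as much at the
original profile. Letting $\tau$ tend to $\gamma$ gives
\[
p(S)\ge\sum_{w\in S}u_f(\{w\})+|S|\gamma>u_f(S).
\]
Any other worker hired by $f$ is paid at least $\bar u$ and adds at most
$\bar u$ to its utility. The firm therefore makes a loss, contrary to
IR.\hfill$\blacksquare$

\end{document}
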